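\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{{\bf On Latin trades of polylogarithmic size in arbitrary Latin squares}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\parskip=2mm

\begin{abstract}
We prove that every Latin square of order $n\geq 3$ can be turned into a different Latin square by changing $O((\log n)^2(\log\log n)^3)$ cells; that is, it contains a Latin trade of this size. The best previous bound was $8\sqrt{n}$, due to Cavenagh and Ramadurai, and for infinitely many $n$ there are squares which require $\Omega(\log n)$ changes. We also prove that every Latin square of order $n$ contains at least $n^2/(\log n)^{3+o(1)}$ pairwise disjoint Latin trades.

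\vspace{2mm}
{\it Keywords: Latin square, Latin trade, Hamming distance, rainbow cycle.}
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $N(n)=\{0,1,\dots ,n-1\}$. Logarithms are natural unless a base is shown.

A {\em Latin square} of order $n$ is an $n\times n$ array in which every row and every column is a permutation of $N(n)$. We index the rows and columns by $N(n)$, write $L(r,c)$ for the symbol in row $r$ and column $c$ of a Latin square $L$, and identify $L$ with its set of $n^2$ triples $(r,c,L(r,c))$. The {\em distance} between Latin squares $L$ and $L'$ of the same order is $|L\setminus L'|$, the number of cells in which they disagree.

Our main result says that every Latin square is very close to another one.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every Latin square $L$ of order $n\geq 3$, some Latin square $L'\neq L$ of order $n$ satisfies
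$$|L\setminus L'|\leq C(\log n)^2(\log\log n)^3.$$
\end{theorem}

Exchanging two rows gives a square at distance $2n$. Cavenagh and Ramadurai \cite{CR} reduced this to $8\sqrt{n}$. As far as we know their bound has not been improved since, and it is the one quoted in the recent paper \cite{BC}. Theorem \ref{main} comes within a factor $(\log n)^{1+o(1)}$ of the following conjecture of Cavenagh (see \cite{Cavthesis,CR}), which we do not settle.

\begin{conjecture}\label{conj}
Every Latin square of order $n\geq 2$ is at distance $O(\log n)$ from some other Latin square of order $n$.
\end{conjecture}

If $L$ and $L'$ are distinct Latin squares of the same order, then $L\setminus L'$ is called a {\em Latin trade} in $L$, and $L'\setminus L$ is its {\em disjoint mate}. Let $B_n$ denote the Latin square with $B_n(r,c)\equiv r+c \pmod n$.

\begin{example}
On the left is a Latin trade of size $8$ in $B_5$. Replacing it by the disjoint mate on the right gives a Latin square at distance $8$ from $B_5$.
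$$
\begin{array}{|c|c|c|c|c|}
\hline
0 & & 2 & \phantom{0} & \phantom{0} \\ \hline
 & & & & \\ \hline
2 & 3 & 4 & & \\ \hline
3 & 4 & 0 & & \\ \hline
 & & & & \\ \hline
\end{array}
\qquad
\begin{array}{|c|c|c|c|c|}
\hline
2 & & 0 & \phantom{0} & \phantom{0} \\ \hline
 & & & & \\ \hline
3 & 4 & 2 & & \\ \hline
0 & 3 & 4 & & \\ \hline
 & & & & \\ \hline
\end{array}
$$
\end{example}

Theorem \ref{main} is the case $D=\emptyset$ of the next theorem, in which the trade has to avoid a prescribed set of triples.

\begin{theorem}\label{robust}
There are absolute constants $\gamma,C>0$ with the following property. If $L$ is a Latin square of order $n\geq 3$ and $D\subseteq L$ satisfies
$$|D|\leq \frac{\gamma n^2}{\log n\,(\log\log n)^2},$$
then $L\setminus D$ contains a Latin trade of size at most $C(\log n)^2(\log\log n)^3$.
\end{theorem}

No bound of order smaller than $\log n$ is possible, because for an odd prime $p$ every Latin trade in $B_p$ has size at least $\ee\log p+3$ \cite{DK,Cav2}. Bounds as small as ours were known for special classes of squares. Szabados \cite{Sz} found a Latin trade of size at most $5\log_2 n$ in $B_n$, and McKay and Wanless \cite{MW} showed that almost all Latin squares contain many Latin trades of size $4$.

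A subset of $L$ which meets every Latin trade in $L$ is called a {\em defining set}. The lower bound $\Omega(n^{3/2})$ of \cite{CR} on the size of a defining set was raised to $n^2/10^4$, for large $n$, by Hatami and Qian \cite{HQ}, and a recent preprint of Bean \cite{Be} gives the sharp bound $\lfloor n^2/4\rfloor$. These two results allow a larger set $D$ than Theorem \ref{robust} does, but they do not bound the size of the trade which avoids $D$. Controlling the size lets us find many disjoint trades.

\begin{theorem}\label{packing}
Every Latin square of order $n\geq 3$ contains
$$\Omega\left(\frac{n^2}{(\log n)^3(\log\log n)^5}\right)$$
pairwise disjoint Latin trades, each of size $O((\log n)^2(\log\log n)^3)$.
\end{theorem}

From \cite{CR} we take the idea of assembling a Latin trade out of zig-zags in pairs of rows, guided by a cycle in an auxiliary graph. The graph used there is directed, and a digraph can have many edges without having a short directed cycle. In Section \ref{sec:trades} we use two zig-zags running in opposite directions in each pair of rows, and this makes the auxiliary graph undirected. What we then need is a short cycle which uses no row twice. This is a variant of the rainbow cycle problem of Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}; cycles subject to disjointness conditions of this kind were also studied by Janzer \cite{Ja}. We find the cycle in Section \ref{sec:distance}, adapting ideas of Tomon \cite{To} and of Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ}.

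\section{Latin trades from undirected cycles}\label{sec:trades}

Fix a Latin square $L$ of order $n$ and an integer $K\geq 3$. We identify a set of triples with the formal sum of its elements, and define a linear map $\partial$ on formal sums of triples by
$$\partial(r,c,a)=(r,c,\ast)+(r,\ast,a)+(\ast,c,a).$$
A sum $F$ of triples with non-negative integer coefficients is a Latin square exactly when each of the $3n^2$ possible terms has coefficient $1$ in $\partial F$.

\begin{lemma}\label{balance}
Let $T\subseteq L$, and let $T'$ be a sum of triples with non-negative integer coefficients which includes a triple not in $L$. If $\partial T'=\partial T$, then $T$ contains a Latin trade.
\end{lemma}

\begin{proof}
The sum $L'=L-T+T'$ has non-negative integer coefficients and $\partial L'=\partial L$, so it is a Latin square. It includes a triple not in $L$, and $L\setminus L'\subseteq T$.
\end{proof}

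A {\em skew pair} is a set $P=\{(r,c,a),(r',d,b)\}\subseteq L$ with $c\neq d$ and $a\neq b$. There are unique rows $q$ and $q'$ such that
$$P^*=\{(q,c,b),(q',d,a)\}\subseteq L,$$
and we call the skew pair $P^*$ the {\em opposite} of $P$. Then $P^{**}=P$, and there are $\binom{n}{2}^2$ sets $\{P,P^*\}$, one for each choice of two columns and two symbols. A triple of $P$ and a triple of $P^*$ are distinct and share a column or a symbol, so no row of $P$ is a row of $P^*$. Put
$$\eps(P)=(\ast,c,b)+(\ast,d,a)-(\ast,c,a)-(\ast,d,b),$$
so that
\begin{equation}\label{cancel}
\eps(P)+\eps(P^*)=0.
\end{equation}

For rows $r<r'$, let $\pi=\pi_{r,r'}$ be the permutation of the columns given by $L(r,\pi(c))=L(r',c)$. Exchanging the two rows in the columns of one cycle of $\pi$ gives a Latin square. Thus a cycle of length $t$ yields a Latin trade of size $2t$, known as a {\em row cycle trade}. A {\em run} for $r,r'$ is a sequence of $K$ distinct columns of the form $c,\pi(c),\dots ,\pi^{K-1}(c)$. The {\em triples of the run} are the $2K$ triples of $L$ in these columns and in rows $r$ and $r'$.

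Suppose that for every two rows $r<r'$ we have chosen a family of pairwise disjoint runs. A {\em block} consists of two rows $r<r'$ and an ordered pair of distinct runs from their family. Given a block, list its first run as $c_0,\dots ,c_{K-1}$, and list its second run {\em in reverse order} as $d_0,\dots ,d_{K-1}$. Put $a_i=L(r,c_i)$ and $b_j=L(r',d_j)$. Then
$$L(r',c_i)=a_{i+1}\quad\mbox{and}\quad L(r,d_j)=b_{j+1}\qquad (i,j\in N(K-1)).$$
For $i,j\in N(K)$ with $a_i\neq b_j$, we say that the skew pair
$$P(i,j)=\{(r,c_i,a_i),(r',d_j,b_j)\}$$
{\em lies in} the block. No skew pair lies in more than one block.

Let $P(i,j)$ and $P(k,l)$ lie in the same block, with $i<k$ and $j<l$. The {\em bridge} between them is the following subset of $L$, of size less than $4K$:
\begin{align*}
T={}&\{(r,c_x,a_x)\mid i\leq x\leq k\}\cup\{(r',c_x,a_{x+1})\mid i\leq x<k\}\\
&\cup\{(r',d_y,b_y)\mid j\leq y\leq l\}\cup\{(r,d_y,b_{y+1})\mid j\leq y<l\}.
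\end{align*}
Its {\em mate} $T'$ is obtained by replacing the four triples of $P(i,j)\cup P(k,l)$ with
$$(r',c_i,b_j),\quad (r,d_j,a_i),\quad (r,c_k,b_l),\quad (r',d_l,a_k),$$
and moving every other triple of $T$ from row $r$ to row $r'$ or vice versa. The case $(i,j)=(0,0)$, $(k,l)=(2,1)$ is shown below, with $T$ on the left and $T'$ on the right.
$$
\begin{array}{r|c|c|c|c|c|}
\multicolumn{1}{r}{} & \multicolumn{1}{c}{c_0} & \multicolumn{1}{c}{c_1} & \multicolumn{1}{c}{c_2} & \multicolumn{1}{c}{d_0} & \multicolumn{1}{c}{d_1}\\
\cline{2-6}
r & a_0 & a_1 & a_2 & b_1 & \\
\cline{2-6}
r' & a_1 & a_2 & & b_0 & b_1\\
\cline{2-6}
\end{array}
\qquad
\begin{array}{r|c|c|c|c|c|}
\multicolumn{1}{r}{} & \multicolumn{1}{c}{c_0} & \multicolumn{1}{c}{c_1} & \multicolumn{1}{c}{c_2} & \multicolumn{1}{c}{d_0} & \multicolumn{1}{c}{d_1}\\
\cline{2-6}
r & a_1 & a_2 & b_1 & a_0 & \\
\cline{2-6}
r' & b_0 & a_1 & & b_1 & a_2\\
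\cline{2-6}
\end{array}
$$

\begin{lemma}\label{bridge}
The mate $T'$ is not a subset of $L$, and
$$\partial T'-\partial T=\eps(P(i,j))+\eps(P(k,l)).$$
\end{lemma}

\begin{proof}
The triple $(r,c_i,a_{i+1})$ belongs to $T'$ but not to $L$.

In both $T$ and $T'$, row $r$ uses the columns $c_i,\dots ,c_k$, $d_j,\dots ,d_{l-1}$ and the symbols $a_i,\dots ,a_k$, $b_{j+1},\dots ,b_l$. In both, row $r'$ uses the columns $c_i,\dots ,c_{k-1}$, $d_j,\dots ,d_l$ and the symbols $a_{i+1},\dots ,a_k$, $b_j,\dots ,b_l$. So only terms of the form $(\ast,c,a)$ survive in $\partial T'-\partial T$. These terms are not affected when a triple is moved to another row, and the four replacements contribute $\eps(P(i,j))+\eps(P(k,l))$.
\end{proof}

We next split each block into sets in which any two skew pairs are joined by a bridge. Fix a real number $\theta\in[1,2]$. For each block and each integer $z$ with $-2K<z<K$, the skew pairs $P(i,j)$ of the block with
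$$j-\lfloor\theta i\rfloor=z$$
form a (possibly empty) {\em chain}. Every skew pair of the block belongs to exactly one chain. A chain has at most one member for each $i$, and so has at most $K$ members. Since $\theta\geq 1$, if $P(i,j)$ and $P(k,l)$ are in the same chain and $i<k$, then $j<l$.

We can now define an undirected multigraph $G$ whose vertices are the chains. Each set $\{P,P^*\}$ such that both $P$ and $P^*$ lie in blocks gives one edge, joining the chain of $P$ to the chain of $P^*$. The {\em label} $\lambda(v)$ of a chain $v$ is the set of two rows of its block. Adjacent vertices have disjoint labels; in particular $G$ has no loops. A path or cycle is {\em rainbow} if the labels of its vertices are pairwise disjoint. Two parallel edges count as a cycle of length $2$.

\begin{theorem}\label{cycletrade}
If $G$ has a rainbow cycle of length $t$, then $L$ contains a Latin trade of size less than $4Kt$ which consists of triples of the chosen runs.
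\end{theorem}

\begin{proof}
The two edges of the cycle at a vertex $v$ correspond to two distinct skew pairs in the chain $v$. Let $T_v$ be the bridge between them and let $T'_v$ be its mate. By Lemma \ref{bridge} and (\ref{cancel}),
\begin{equation}\label{closed}
\sum_v(\partial T'_v-\partial T_v)=\sum_{\{P,P^*\}}\bigl(\eps(P)+\eps(P^*)\bigr)=0,
\end{equation}
where the sums are over the vertices and the edges of the cycle respectively. The bridge $T_v$ lies in the rows $\lambda(v)$ and the cycle is rainbow, so the bridges are pairwise disjoint. Hence $\sum_vT_v$ is a subset of $L$, and we may apply Lemma \ref{balance} to $\sum_vT_v$ and $\sum_vT'_v$.
\end{proof}

\section{A polylogarithmic bound on the distance between Latin squares}\label{sec:distance}

This section proves Theorem \ref{robust}, and with it Theorem \ref{main}. We begin with a statement purely about labelled graphs.

It is shown in \cite{ABSZZ} that a properly edge-coloured graph on $M$ vertices has a cycle with no repeated colour once its average degree exceeds a constant times $\log M\log\log M$. We need a version in which each vertex carries two colours and the length of the cycle is bounded, and we give a full proof. The choice of subgraph in Step 1 is from \cite{To}. The plan of splitting the colours at random, and of following the set of reachable vertices as colours are added and removed, is from \cite{ABSZZ}. We carry out this plan with a potential function in place of their multiple exposure argument.

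\begin{lemma}\label{rainbow}
Let $M\geq 3$ and $s\geq 1$. Let $\Gamma$ be a multigraph with at most $M$ vertices, at least one edge, and maximum degree at most $\Delta$. Suppose that each vertex $v$ is labelled with a $2$-subset $\lambda(v)$ of a finite set $Q$, so that:
\begin{itemize}
\item adjacent vertices have disjoint labels;
\item for each vertex $v$ and each $q\in Q$, at most $s$ edges join $v$ to vertices whose label contains $q$.
\end{itemize}
Put $\Lambda=\log(2\ee\Delta\log M)$. If $|E(\Gamma)|/|V(\Gamma)|\geq 10^6s\Lambda\log M$, then $\Gamma$ has a rainbow cycle of length at most $2\lceil\Delta/s\rceil$.
\end{lemma}

\begin{proof}
Let $J=\lceil\Delta/s\rceil$; the hypothesis forces $J\geq 2$. Suppose that there is no rainbow cycle of length at most $2J$. All cycles of length $2$ or $3$ are rainbow, so $\Gamma$ is simple and has no triangles.

\noindent{\em Step 1: an expanding subgraph.}
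Let $\alpha=1/\log M$, and write $e(S)$ for the number of edges inside a vertex set $S$. Choose a non-empty set $V$ maximizing $e(V)/|V|^{1+\alpha}$, and let $H$ be the subgraph induced by $V$. Put $m=|V|$ and $\delta=e(V)/m$. Since $M^\alpha=\ee$,
\begin{equation}\label{density}
\delta\geq\frac{e(V)}{m^{1+\alpha}}\geq\frac{|E(\Gamma)|}{\ee\,|V(\Gamma)|}.
\end{equation}
In particular $m\geq 10$. Every $S\subseteq V$ satisfies $e(S)\leq\delta|S|(|S|/m)^\alpha\leq\delta|S|$. So for non-empty $S\subseteq V$, the number of edges between $S$ and $V\setminus S$ is
\begin{equation}\label{expand}
\delta m-e(S)-e(V\setminus S)\geq\delta|S|\left(1-\Bigl(\frac{|S|}{m}\Bigr)^{\alpha}\right)\geq\frac{\delta\alpha}{2}\,|S|\log\frac{m}{|S|},
\end{equation}
where we used $1-\ee^{-x}\geq x/2$ for $0\leq x\leq 1$.

From now on we work in $H$. The two ends of an edge have no common neighbour, so we may fix a vertex $u$ of degree at most $m/2$.

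\noindent{\em Step 2: reachable sets.}
For $U\subseteq Q$ and $0\leq j\leq J$, let $A_j(U)$ be the set of vertices $v$ for which there is a rainbow path of length at most $j$ from $u$ to $v$ on which every vertex other than $u$ has its label contained in $U$. Let
$$R_j(U)=\{v\in V\mid v\in A_j(U\cup\lambda(v))\}.$$
Equivalently, $R_j(U)$ is defined in the same way as $A_j(U)$, except that only the interior vertices of the path need have their labels in $U$. Both sets increase with $j$ and with $U$, both contain $u$, and neither depends on $U\cap\lambda(u)$. Every vertex of $R_j(U)$ other than $u$ has a neighbour in $A_j(U)$, so
\begin{equation}\label{RA}
|R_j(U)|\leq 2\Delta|A_j(U)|.
\end{equation}

Suppose that $v\in R_j(U)\cap R_j(Q\setminus U)$ is neither $u$ nor a neighbour of $u$. The two corresponding paths from $u$ to $v$ then form a rainbow cycle of length at most $2J$, which is impossible. Hence
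$$|R_j(U)|+|R_j(Q\setminus U)|\leq m+m/2+1\leq 8m/5.$$
Let $U$ now be random, containing each element of $Q$ independently with probability $p$. When $p=1/2$ the sets $U$ and $Q\setminus U$ have the same distribution, and therefore
\begin{equation}\label{half}
\Pr\bigl(|R_j(U)|\leq 4m/5\bigr)\geq 1/2.
\end{equation}
By monotonicity, (\ref{half}) holds for all $p\leq 1/2$.

\noindent{\em Step 3: a potential function.}
For real $x\in[1,m]$ define
$$\omega(x)=\max\Bigl\{1,\log\frac{m}{2\Delta x}\Bigr\},\qquad\psi(x)=\frac{1}{x\,\omega(x)},\qquad\phi(x)=\int_1^x\psi(t)\,dt.$$
The function $\psi$ is decreasing, while $x\psi(x)$ is non-decreasing and at most $1$. The range $t\leq m/(2\ee\Delta)$ contributes at most $\log\log M$ to $\phi(m)$, and the remaining range contributes at most $\log(2\ee\Delta)$. Thus $0\leq\phi\leq\Lambda$. For $1\leq x\leq y\leq m$ we have
\begin{align}
(y-x)\psi(y)+x\bigl(\psi(x)-\psi(y)\bigr)&\leq 2\bigl(\phi(y)-\phi(x)\bigr),\label{phione}\\
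\psi(x)\min\{x,y-x\}&\leq 2\bigl(\phi(y)-\phi(x)\bigr).\label{phitwo}
\end{align}
Indeed, the left side of (\ref{phione}) is at most $2(y-x)\psi(y)$ because $x\psi(x)\leq y\psi(y)$, and (\ref{phitwo}) holds because $\psi(t)\geq\psi(x)/2$ for $x\leq t\leq\min\{2x,y\}$. Define
$$\Phi_j(p)=\E\,\phi(|A_j(U)|).$$
This is a polynomial in $p$ which maps $[0,1]$ into $[0,\Lambda]$.

Now fix $j\in N(J)$ and $p\in[1/4,1/2]$. Let $g(v,U)=\psi(|A_j(U)|)$ if $v\in A_j(U)$, and let $g(v,U)=0$ otherwise. Put
$$h(v,U)=g(v,U\cup\lambda(v)),\qquad W(U)=\sum_{vw\in E(H)}|h(v,U)-h(w,U)|.$$
We estimate $\E\,W(U)$ from both sides.

\noindent{\em Step 4: the lower estimate.}
If $v\in A_j(U)$, then $v=u$ or $\lambda(v)\subseteq U$, and in either case $h(v,U)=g(v,U)$. So $\sum_vh(v,U)\geq 1/\omega(|A_j(U)|)$.

For $t\geq 0$ the set $S_t=\{v\mid h(v,U)>t\}$ is contained in $R_j(U)$, and $W(U)$ is the integral over $t\geq 0$ of the number of edges between $S_t$ and $V\setminus S_t$. By (\ref{expand}),
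$$W(U)\geq\frac{\delta\alpha}{2}\log\frac{m}{|R_j(U)|}\int_0^\infty|S_t|\,dt\geq\frac{\delta\alpha}{2}\cdot\frac{\log(m/|R_j(U)|)}{\omega(|A_j(U)|)}.$$
If $|R_j(U)|\leq 4m/5$, the last fraction is at least $1/5$, by (\ref{RA}) and because $\log(5/4)>1/5$. So (\ref{half}) gives
\begin{equation}\label{lower}
\E\,W(U)\geq\delta\alpha/20.
\end{equation}

\noindent{\em Step 5: the upper estimate.}
For $q\in Q$, abbreviate $U\cup\{q\}$ to $U+q$ and $U\setminus\{q\}$ to $U-q$, and let
$$I_q(v,U)=|g(v,U+q)-g(v,U-q)|.$$
With $x=|A_j(U-q)|$ and $y=|A_j(U+q)|$, the sum $\sum_vI_q(v,U)$ equals the left side of (\ref{phione}). Differentiating the product measure (the Margulis--Russo formula) gives
$$\Phi_j'(p)=\sum_{q\in Q}\E\bigl[\phi(|A_j(U+q)|)-\phi(|A_j(U-q)|)\bigr].$$
Hence
\begin{equation}\label{influence}
\sum_{q\in Q}\sum_{v\in V}\E\,I_q(v,U)\leq 2\Phi_j'(p).
\end{equation}

We attach two quantities to each ordered pair $(v,w)$ of adjacent vertices. Write $\lambda(w)=\{q,q'\}$. The first quantity, $X(v,w,U)$, is the difference between the largest and smallest values of $g(v,\cdot)$ on the four sets which agree with $U$ outside $\lambda(w)$. These sets form a square, and going once around it shows that
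$$2X(v,w,U)\leq I_q(v,U+q')+I_q(v,U-q')+I_{q'}(v,U+q)+I_{q'}(v,U-q).$$
Since $p$ and $1-p$ are at least $1/4$, the expectations of the first two terms on the right sum to at most $4\,\E\,I_q(v,U)$, and similarly for the last two. So $\E\,X(v,w,U)\leq 2\,\E\,I_q(v,U)+2\,\E\,I_{q'}(v,U)$. Each element of $Q$ lies in the labels of at most $s$ neighbours of $v$, so (\ref{influence}) yields
\begin{equation}\label{Xsum}
\sum_{(v,w)}\E\,X(v,w,U)\leq 4s\,\Phi_j'(p).
\end{equation}

The second quantity, $Y(v,w,U)$, equals $g(v,U)$ if
$$\lambda(w)\cap\lambda(u)\neq\emptyset\quad\mbox{or}\quad w\in A_{j+1}(U)\setminus A_j(U),$$
and equals $0$ otherwise. Now put $x=|A_j(U)|$ and $y=|A_{j+1}(U)|$. Among the pairs $(v,w)$ with $v\in A_j(U)$, at most $2sx$ satisfy the first condition and at most $\Delta\min\{x,y-x\}$ satisfy the second. Using $x\psi(x)\leq 1$ and (\ref{phitwo}), we obtain
\begin{equation}\label{Ysum}
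\sum_{(v,w)}\E\,Y(v,w,U)\leq 2s+2\Delta\bigl(\Phi_{j+1}(p)-\Phi_j(p)\bigr).
\end{equation}

Let $Z=2X+Y$. Given an edge $vw$, put $U^+=U\cup\lambda(v)\cup\lambda(w)$. We claim that
\begin{equation}\label{edge}
|h(v,U)-h(w,U)|\leq Z(v,w,U^+)+Z(w,v,U^+).
\end{equation}
The sets $U\cup\lambda(v)$ and $U^+$ agree outside $\lambda(w)$, so $|h(v,U)-g(v,U^+)|\leq X(v,w,U^+)$. The same holds with $v$ and $w$ exchanged. It remains to bound $|g(v,U^+)-g(w,U^+)|$. This is $0$ unless exactly one of the two vertices, say $v$, is in $A_j(U^+)$, and then it equals $g(v,U^+)$. There are two cases.
\begin{itemize}
\item If $v\notin A_j(U^+\setminus\lambda(w))$, then $g(v,U^+\setminus\lambda(w))=0$, and so $g(v,U^+)\leq X(v,w,U^+)$.
\item If $v\in A_j(U^+\setminus\lambda(w))$, take a path which witnesses this. Either $\lambda(w)$ meets $\lambda(u)$, or appending $w$ gives a rainbow path, in which case $w\in A_{j+1}(U^+)\setminus A_j(U^+)$. Either way, $g(v,U^+)=Y(v,w,U^+)$.
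\end{itemize}
The triangle inequality now gives (\ref{edge}).

The set $U^+$ is distributed as $U$ conditioned on an event of probability $p^4\geq 1/256$. As $Z$ is non-negative, $\E\,Z(v,w,U^+)\leq 256\,\E\,Z(v,w,U)$. Summing (\ref{edge}) over the edges of $H$ and using (\ref{lower}), (\ref{Xsum}) and (\ref{Ysum}), we find that
$$\frac{\delta\alpha}{20}\leq 256\Bigl(8s\,\Phi_j'(p)+2s+2\Delta\bigl(\Phi_{j+1}(p)-\Phi_j(p)\bigr)\Bigr).$$

Finally, average this inequality over $p\in[1/4,1/2]$ and $j\in N(J)$. The average of $\Phi_j'(p)$ is at most $4\Lambda$, and the average of $\Phi_{j+1}(p)-\Phi_j(p)$ is at most $\Lambda/J\leq s\Lambda/\Delta$. Since $\Lambda\geq 1$, we get $\delta\alpha/20\leq 256\cdot 36\,s\Lambda$. Together with (\ref{density}) this gives
$$|E(\Gamma)|/|V(\Gamma)|\leq 184320\,\ee\,s\Lambda\log M<10^6s\Lambda\log M,$$
contrary to the hypothesis.
\end{proof}

We return to the graph $G$ of Section \ref{sec:trades}. The freedom to choose the slope $\theta$ is what allows us to meet the second condition on labels in Lemma \ref{rainbow}.

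\begin{lemma}\label{dense}
Let $K\geq 3$, $n\geq 50K$ and $s=\lceil 512\log K\rceil$. Let $L$ be a Latin square of order $n$, let $D\subseteq L$ with $|D|\leq n^2/(200K)$, and suppose that $L\setminus D$ contains no Latin trade of size less than $200K$. Then the runs and $\theta$ can be chosen so that no triple of a chosen run is in $D$, and so that $G$ has a subgraph $\Gamma$ with the following properties:
\begin{itemize}
\item $\Gamma$ has at most $3n^4/(2K)$ vertices, at least $n^4/8$ edges, and maximum degree at most $K$;
\item for each vertex $v$ and each row $q$, at most $s$ edges of $\Gamma$ join $v$ to vertices whose label contains $q$.
\end{itemize}
\end{lemma}

\begin{proof}
We first choose the runs. Call a column {\em spoilt} for rows $r<r'$ if $D$ has a triple in that column and in one of these two rows. A cycle of $\pi_{r,r'}$ with no spoilt column gives a row cycle trade in $L\setminus D$, so it has length at least $100K$. We can therefore cover all but at most one hundredth of its columns with disjoint runs. In a cycle with $\beta\geq 1$ spoilt columns, the other columns form at most $\beta$ intervals. Disjoint runs inside these intervals can be chosen to cover all but at most $\beta K$ columns of the cycle. Each triple of $D$ spoils one column for each of $n-1$ pairs of rows. So the number of uncovered columns, summed over all pairs of rows, is at most
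$$\binom{n}{2}\frac{n}{100}+Kn|D|\leq\frac{n^3}{100}.$$

A skew pair can fail to lie in a block in three ways. Its triples may be in the same row, which accounts for at most $n^3/2$ skew pairs. One of its columns may be uncovered for its two rows, which accounts for at most $2n\cdot n^3/100$. Or its two columns may be in the same run, which accounts for at most $n^3(K-1)/2$. Since $n\geq 50K$, at most $3n^4/100$ skew pairs lie in no block.

Next we choose $\theta$. Say that two distinct skew pairs in the same block {\em clash} if their opposites have a row in common. Fix $P(i,j)$ and $k\neq i$. The rows of $P(k,l)^*$ are the row in which column $c_k$ contains $b_l$ and the row in which column $d_l$ contains $a_k$. The symbols $b_l$ are distinct, as are the columns $d_l$, so each of these two rows is an injective function of $l$. Hence $P(k,l)$ clashes with $P(i,j)$ for at most four values of $l$.

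Pick $\theta$ uniformly at random from $[1,2]$. If $P(k,l)$ is in the same chain as $P(i,j)$, then $|\theta(k-i)-(l-j)|<1$, and this has probability at most $2/|k-i|$. So the expected number of skew pairs in the chain of $P(i,j)$ which clash with it is at most
$$\sum_{k\in N(K)\setminus\{i\}}\frac{8}{|k-i|}\leq 16(1+\log K)\leq\frac{s}{16}.$$
Call a skew pair {\em crowded} if it clashes with at least $s$ members of its chain. There are fewer than $n^4/2$ skew pairs, so by Markov's inequality we can fix $\theta$ so that at most $n^4/32$ of them are crowded.

Let $\Gamma$ be obtained from $G$ by deleting each edge $\{P,P^*\}$ for which $P$ or $P^*$ is crowded. The number of edges of $\Gamma$ is at least
$$\binom{n}{2}^2-\frac{3n^4}{100}-\frac{n^4}{32}\geq\frac{n^4}{8}.$$
There are at most $\binom{n}{2}(n/K)^2$ blocks, each with fewer than $3K$ chains, and each chain has at most $K$ members. This gives the first property. If the second failed for $v$ and $q$, then the chain $v$ would contain $s+1$ skew pairs which are not crowded and whose opposites all use row $q$. This is impossible, since each of them would clash with the other $s$.
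\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
For any bounded range of $n$ we can take $\gamma$ so small that $D$ is empty, and $C$ so large that two complete rows form a suitable trade. So we may assume that $n$ is large. Let
$$K=\lceil 10^{11}\log n\,(\log\log n)^2\rceil,\qquad s=\lceil 512\log K\rceil.$$
Then $n\geq 50K$, and $|D|\leq n^2/(200K)$ provided that $\gamma\leq 10^{-14}$. If $L\setminus D$ contains a Latin trade of size less than $200K$, there is nothing more to prove. Otherwise let $\Gamma$ be the graph given by Lemma \ref{dense}.

We apply Lemma \ref{rainbow} with $Q$ the set of rows, $M=n^4$ and $\Delta=K$. Here $s=(512+o(1))\log\log n$ and $\Lambda=(2+o(1))\log\log n$, so
$$10^6s\Lambda\log M=(4096+o(1))\,10^6\log n\,(\log\log n)^2\leq\frac{K}{12}\leq\frac{|E(\Gamma)|}{|V(\Gamma)|}.$$
Thus $\Gamma$, and hence $G$, has a rainbow cycle of length at most $2\lceil K/s\rceil$. By Theorem \ref{cycletrade}, $L\setminus D$ contains a Latin trade of size less than
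\[8K\lceil K/s\rceil=O\bigl((\log n)^2(\log\log n)^3\bigr).\qedhere\]
\end{proof}

\section{A lower bound on the number of disjoint Latin trades}

It remains to deduce Theorem \ref{packing}.

\begin{proof}[Proof of Theorem \ref{packing}]
Let $\gamma$ and $C$ be as in Theorem \ref{robust}. Take a maximal family of pairwise disjoint Latin trades in $L$, each of size at most $C(\log n)^2(\log\log n)^3$, and let $D$ be its union. By maximality and Theorem \ref{robust},
$$|D|>\frac{\gamma n^2}{\log n\,(\log\log n)^2}.$$
So the family has more than $\gamma n^2/(C(\log n)^3(\log\log n)^5)$ members.
\end{proof}

Theorem \ref{packing} is best possible up to a polylogarithmic factor. For an odd prime $p$, the bound from \cite{DK,Cav2} shows that $B_p$ has fewer than $p^2/(\ee\log p)$ pairwise disjoint Latin trades. We have made no attempt to optimize constants, and the bound $8\sqrt{n}$ of \cite{CR} is smaller than ours until $n$ is very large.

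The gap between Theorem \ref{main} and Conjecture \ref{conj} comes entirely from the need to keep the bridges disjoint. To see this, let $n$ be large and apply Lemma \ref{dense} with $K=100$ and $D=\emptyset$. Unless $L$ has a Latin trade of bounded size, $\Gamma$ has at most $n^4$ vertices and average degree more than $16$. It then has a cycle of length $t=O(\log n)$, which need not be rainbow. Equation (\ref{closed}) holds for every cycle, so
$$F=L+\frac{1}{t}\sum_v(T'_v-T_v)$$
has non-negative rational coefficients and satisfies $\partial F=\partial L$. Moreover $F\neq L$, and the two differ in only $O(\log n)$ coefficients. Conjecture \ref{conj} is therefore true if the second square is allowed to be fractional.

\end{document}
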